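# Non-expansive surjections between unit spheres that extend towards the origin are linear isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X,Y$ be real Banach spaces. Kurik proved that a non-expansive map $F:B_X\to B_Y$ with $F(S_X)\subseteq S_Y\subseteq F(B_X)$ extends to a surjective linear isometry. We weaken two of these hypotheses and show that the third has no approximate version. First, a non-expansive surjection $S_X\to S_Y$ extends to a linear isometry if and only if, in every direction, it has asymptotically non-expansive one-point extensions arbitrarily close to the origin. For separable $X$, the ball can thus be replaced by the sphere and a single null sequence. Second, $F(B_X)$ need only come within $1/25$ of each point of $S_Y$. Third, there are non-expansive surjections of unit balls that are arbitrarily close to the identity and are not isometries. Finally, if $Y$ is $C(K)$ or $\ell_1(\Gamma)$, no interior points are needed, which answers Kadets's question on the plasticity of unit spheres for these spaces. For general spaces that question remains open.

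## 1 Introduction

A metric space is *plastic* [1] when each of its non-expansive (1-Lipschitz) bijections onto itself is an isometry. Cascales, Kadets, Orihuela and Wingler [2] proved that unit balls of strictly convex Banach spaces are plastic and asked about arbitrary unit balls. Colbrook and Sadeghi [3] recently gave a counterexample, built from a non-expansive bijection $B_{\ell_1}\to B_{c_0}$. On the positive side, Kurik [4, Theorem 1] showed that a non-expansive $F:B_X\to B_Y$ with $F(S_X)\subseteq S_Y\subseteq F(B_X)$ is the restriction of a surjective linear isometry. Kadets has asked whether all unit *spheres* are plastic (see [5]). This is known for several classical spaces, including Hilbert spaces [6], $\mathcal L^\infty(\Gamma)$-type spaces [7], $\ell_1$, $\ell_\infty$ and $c$ [8], and $c_0$ [5]. Tingley's problem, which concerns surjective isometries between spheres, was solved affirmatively in [9], by an argument that uses equality of distances.

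Kurik's theorem assumes that $F$ is defined on the whole ball, that it covers $S_Y$, and that it sends $S_X$ into $S_Y$. Theorem 1 below replaces the first assumption by a necessary and sufficient condition at the origin. Theorem 2 replaces the second by covering up to a fixed positive error, in the spirit of the relaxation of the Mazur–Ulam theorem in [10]. Theorem 4 shows that the third cannot be relaxed to $\|F(x)\|\ge 1-\varepsilon$ on $S_X$. The map of [3] does not show this, since it sends unit vectors arbitrarily close to $0$.

The strongest statement one could hope for is that *every* non-expansive surjection $S_X\to S_Y$ extends to a linear isometry. It would contain the theorems of [4] and [9] and answer Kadets's question. We neither prove nor disprove it in general. Theorem 3 proves it for arbitrary $X$ and a class of targets that includes all $C(K)$ spaces.

## 2 Statements of results

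All Banach spaces are real and nonzero. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$.

**Theorem 1.** *For a non-expansive surjection $f:S_X\to S_Y$, the following are equivalent.*

1. *The map $f$ is the restriction of a surjective linear isometry $X\to Y$.*
2. *For every $v\in S_X$ there are positive numbers $t_n\to0$, numbers $\varepsilon_n\to0$ and vectors $w_n\in Y$ such that*
$$\|w_n-f(x)\|\le\|t_nv-x\|+\varepsilon_nt_n\qquad(x\in S_X).$$

*In particular, let $S_X\subseteq D\subseteq B_X$, and suppose that every $v\in S_X$ is the limit of $p_n/\|p_n\|$ for some null sequence $(p_n)$ in $D\setminus\{0\}$. Then every non-expansive $F:D\to Y$ with $F(S_X)=S_Y$ is the restriction of a surjective linear isometry.*

For separable $X$ one may take $D=S_X\cup\{s_nv_n:n\in\mathbb N\}$. Here $(s_n)$ is any null sequence in $(0,1)$, and $(v_n)$ lists a dense subset of $S_X$ with infinite repetition. Note also that the inequality in condition 2 always holds with $w_n=0$ and $\varepsilon_n=1$. The general sphere problem is therefore exactly the problem of improving this error from $O(t_n)$ to $o(t_n)$.

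**Theorem 2.** *Let $0<r\le\frac1{12}$ and $S_X\cup rB_X\subseteq D\subseteq B_X$. Let $F:D\to Y$ be non-expansive, with $F(S_X)\subseteq S_Y$ and*
$$\sup_{y\in S_Y}\operatorname{dist}(y,F(D))<\frac r2 .$$
*Then $F$ is the restriction of a surjective linear isometry $X\to Y$.*

For $D=B_X$, this replaces Kurik's hypothesis $S_Y\subseteq F(B_X)$ by $\sup_{y\in S_Y}\operatorname{dist}(y,F(B_X))<\frac1{24}$. We do not know the best constant, but it is at most $\frac34$. Indeed, consider the odd map $[-1,1]\to\ell_\infty^2$ given by $t\mapsto(t,\min(t,\frac12-t))$ for $t\ge0$. It is non-expansive and sends $\pm1$ into the unit sphere. Its values at $\pm\frac14$ and $\pm\frac34$ form a $\frac34$-net of the unit square.

Say that $Y$ has *property (S)* if, for every $y\in S_Y$ and $\varepsilon>0$, there is a finite convex combination $\sum_i\lambda_iy_i$ of unit vectors such that
$$\Big\|y-\sum_i\lambda_iy_i\Big\|\le\varepsilon,\qquad \sum_{i:\ |\psi(y_i)|<1}\lambda_i\le\varepsilon\quad\text{for every extreme point $\psi$ of $B_{Y^*}$.}$$

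**Theorem 3.** *If $Y$ has property (S) and $X$ is arbitrary, then every non-expansive surjection $S_X\to S_Y$ is the restriction of a surjective linear isometry. This applies to $Y=C(K)$ for every compact Hausdorff space $K$, and to $Y=\ell_1(\Gamma)$. In particular, the unit spheres of these spaces are plastic.*

**Theorem 4.** *For every $\varepsilon\in(0,1)$ there are a Banach space $X$ and a non-expansive surjection $F:B_X\to B_X$ which is not an isometry and satisfies*
$$\|F(x)-x\|\le\varepsilon\|x\|\qquad(x\in B_X).$$

The three positive theorems all end with an application of the next lemma. It strengthens the non-expansive case of [4, Lemma 2], where the map is defined on the whole ball.

**Lemma 5.** *If $H:S_X\to S_X$ is non-expansive and $\|a+H(a)\|=2$ for all $a\in S_X$, then $H$ is the identity.*

## 3 Proof of Lemma 5

As in [4], we show that an average of $H$ and the identity is surjective. We then apply Ishikawa's asymptotic regularity argument [11] to a backward orbit, which stays on the sphere.

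### 3.1 Producing backward orbits

Put $\hat H(x)=\|x\|H(x/\|x\|)$ for $x\ne0$, and $\hat H(0)=0$. For $\|x\|\ge\|z\|>0$,
$$\|\hat H(x)-\hat H(z)\|\le\|x\|-\|z\|+\Big\|\frac{\|z\|}{\|x\|}x-z\Big\|\le3\|x-z\|,$$
so $\hat H$ is 3-Lipschitz.

Let $\alpha=\frac15$ and $a\in S_X$. The map $x\mapsto(a-\alpha\hat H(x))/(1-\alpha)$ is a strict contraction of $X$. Its fixed point satisfies
$$(1-\alpha)x+\alpha\hat H(x)=a.$$
By hypothesis, $x$ and $\hat H(x)$ have a common norming functional. The left side therefore has norm $\|x\|$, and so $x\in S_X$. Consequently, every $x_0\in S_X$ starts a sequence in $S_X$ with
$$x_k=(1-\alpha)x_{k+1}+\alpha H(x_{k+1})\qquad(k\ge0).$$

### 3.2 Bounding the displacement

Let $d=\sup_{a\in S_X}\|H(a)-a\|$ and $e_k=H(x_k)-x_k$. Then $x_k-x_{k+1}=\alpha e_{k+1}$, and
$$e_k=(1-\alpha)e_{k+1}+\big(H(x_k)-H(x_{k+1})\big),\qquad\|H(x_k)-H(x_{k+1})\|\le\alpha d.$$
Choose $\varphi\in S_{X^*}$ with $\varphi(e_0)=\|e_0\|$. These relations give $d-\varphi(e_{k+1})\le(1-\alpha)^{-1}(d-\varphi(e_k))$. Hence, for every $n$,
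$$2\ge\varphi(x_0-x_n)=\alpha\sum_{k=1}^n\varphi(e_k)\ge\alpha n\Big(d-(1-\alpha)^{-n}(d-\|e_0\|)\Big).$$
For fixed $n$, we can choose $x_0$ with $\|e_0\|$ as close to $d$ as we wish. Thus $\alpha nd\le2$ for all $n$, and $d=0$. □

## 4 Proof of Theorems 1 and 2

In Theorem 1, condition 1 implies condition 2 with $w_n=t_nf(v)$. If $F$ and $D$ are as in the last part of that theorem, then $f=F|_{S_X}$ satisfies condition 2 with
$$t_n=\|p_n\|,\qquad w_n=F(p_n),\qquad\varepsilon_n=\|v-p_n/t_n\|.$$
So we assume either condition 2 of Theorem 1 or the hypotheses of Theorem 2. In the latter case we put $f=F|_{S_X}$.

We follow Kurik's strategy [4] of finding a derivative at the origin. The averaging in §4.2 and the use of the Bishop–Phelps theorem in §4.4 are his. Our starting point is that the estimates can be made with functionals attached to points of the sphere alone.

### 4.1 Testing against the sphere

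For $p\in X$ and $w\in Y$, define
$$e(p,w)=\max\Big(0,\ \sup_{x\in S_X}\big(\|w-f(x)\|-\|p-x\|\big)\Big).$$
For $0<\|b\|\le1$, put $\hat b=b/\|b\|$ and let $\Psi(b)=\{\psi\in S_{Y^*}:\psi(f(\hat b))=1\}$. Since $\|p-\hat b\|\le\|p-b\|+1-\|b\|$, we have
$$\psi(w)\ge1-\|w-f(\hat b)\|\ge\|b\|-\|b-p\|-e(p,w)\qquad(\psi\in\Psi(b)).\tag{1}$$

We claim that the following two statements hold, for some $\rho\le\frac1{24}$.

**(H1)** For every $y\in S_Y$ there are $x\in B_X$ and $w\in Y$ with $\|x\|\ge1-\rho$, $\|w-y\|\le\rho$ and $e(x,w)=0$.

**(H2)** For every $v\in S_X$ there are positive $t_n\to0$ and $w_n\in Y$ with $e(t_nv,w_n)=o(t_n)$ and $\|w_n\|\le t_n+o(t_n)$.

In Theorem 1, (H1) holds with $\rho=0$ by surjectivity. Condition 2 gives (H2), because
$$1+\|w_n\|=\sup_{x\in S_X}\|w_n-f(x)\|\le1+t_n+\varepsilon_nt_n .$$

In Theorem 2, fix $\rho<r/2$ such that every $y\in S_Y$ lies within $\rho$ of a point of $F(D)$. We have $e(p,F(p))=0$ for $p\in D$, so both statements follow once we know that $F(0)=0$.

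Suppose that $F(0)\ne0$. Put $y=-F(0)/\|F(0)\|$ and choose $x\in D$ with $\|F(x)-y\|\le\rho$. Then $\|x\|\ge\|F(x)-F(0)\|\ge1-\rho$. For $\psi\in\Psi(x)$, inequality (1) with $b=x$ gives $\psi(F(0))\ge0$ and $\psi(F(x))\ge\|x\|$. Hence $0\ge\psi(y)\ge1-2\rho$, a contradiction. This proves the claim.

For $y$ and $x$ as in (H1), inequality (1) yields
$$\psi(y)\ge\|b\|-\|b-x\|-\rho\qquad(0<\|b\|\le1,\ \psi\in\Psi(b)).\tag{2}$$

### 4.2 Constructing the derivative

Let $v\in S_X$, $t,u>0$ and $w,w'\in Y$. We show that
$$\Big\|\frac wt+\frac{w'}u\Big\|\le6(t+u)+3\eta,\qquad\text{where}\quad\eta=\frac{e(tv,w)}t+\frac{e(-uv,w')}u.\tag{3}$$

Write $\Delta=w/t+w'/u$, which we may assume to be nonzero. Apply (H1) to $y=-\Delta/\|\Delta\|$ to get $x$. Put $h=\frac15$ and
$$b_s=\tfrac45x+sv,\qquad g(s)=\|b_s\|\qquad(s\in\mathbb R).$$
For $|s|\le h$ we have $0<\|b_s\|\le1$ and $\|b_s-x\|\le\frac15\|x\|+|s|$. Take $\psi\in\Psi(b_s)$. The number $\|\Delta\|\psi(y)=-\psi(\Delta)$ is bounded below by (2) and above by (1), so
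$$\|\Delta\|\Big(g(s)-\tfrac15\|x\|-|s|-\rho\Big)\le\frac{g(s-t)-g(s)}t+\frac{g(s+u)-g(s)}u+\eta.$$

Now average over $s\in[-h,h]$. Since $g$ is convex, its average is at least $g(0)=\frac45\|x\|$. The bracket on the left thus has average at least
$$\tfrac35\|x\|-\tfrac1{10}-\rho\ge\tfrac12-\tfrac85\rho\ge\tfrac{13}{30}.$$

For the right side, let $G(z)=\frac1{2h}\int_{-h}^hg(s+z)\,ds$. Since $g$ is 1-Lipschitz, $G'(z)=\frac{g(z+h)-g(z-h)}{2h}$ is $\frac1h$-Lipschitz. Therefore $G(z)\le G(0)+zG'(0)+\frac{z^2}{2h}$. Using this at $z=-t$ and $z=u$, we find
$$\tfrac{13}{30}\|\Delta\|\le\tfrac52(t+u)+\eta,$$
which implies (3).

Let $(t_n,w_n)$ and $(u_m,w'_m)$ be the sequences given by (H2) for $v$ and $-v$. By (3), $w_n/t_n+w'_m/u_m\to0$ as $n,m\to\infty$. Both sequences of quotients are therefore Cauchy, and their limits are opposite. Define
$$Tv=\lim_n w_n/t_n .$$
Then $T(-v)=-Tv$ and $\|Tv\|\le1$. Extend $T$ to $X$ by homogeneity. Substituting $(u_m,w'_m)$ in (3) and letting $m\to\infty$ gives
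$$\|w-Tp\|\le6\|p\|^2\qquad\text{whenever }p\ne0\text{ and }e(p,w)=0.\tag{4}$$

### 4.3 Proving additivity at smooth points

Apply (1) to $(t_nv,w_n)$ and to $(-u_mv,w'_m)$, divide by $t_n$ and $u_m$ respectively, and pass to the limit. By homogeneity, for all $v\in X$, $0<\|b\|\le1$ and $\psi\in\Psi(b)$,
$$\lim_{s\uparrow0}\frac{\|b+sv\|-\|b\|}s\le\psi(Tv)\le\lim_{s\downarrow0}\frac{\|b+sv\|-\|b\|}s.\tag{5}$$
Taking $v=b$, we obtain
$$\psi(Ta)=1\qquad(a\in S_X,\ \psi\in\Psi(a)).\tag{6}$$
In particular, $T$ preserves norms.

For additivity we use a device going back to Figiel [12]: the norm of a finite-dimensional space is differentiable on a dense set. Suppose that $\Delta=Tv_1+Tv_2-T(v_1+v_2)$ is nonzero. Apply (H1) to $y=\Delta/\|\Delta\|$ to get $x$, and let $E=\operatorname{span}\{x,v_1,v_2\}$. Choose $b\in B_E$ with $\|b-x\|\le\frac14$ at which the norm of $E$ is differentiable, and take $\psi\in\Psi(b)$.

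By (5), $\psi\circ T$ is linear on $E$, so $\psi(y)=0$. By (2), however, $\psi(y)\ge\frac12-2\rho>0$. This contradiction shows that $T$ is a linear isometric embedding. Its range is closed.

### 4.4 Finding the range of $T$

In the setting of Theorem 1, suppose that some $\chi\in S_{Y^*}$ vanishes on $T(X)$. Norm-attaining functionals are dense in $Y^*$ [13], so there is a norm-attaining $\psi\in S_{Y^*}$ with $\|\psi-\chi\|<1$. Since $f$ is onto, $\psi\in\Psi(a)$ for some $a\in S_X$. Then (6) gives $1=(\psi-\chi)(Ta)<1$, which is absurd.

In the setting of Theorem 2, let $y\in S_Y$ and choose $x\in D$ with $\|F(x)-y\|\le\rho$. Then $\|x\|\ge1-\rho>r$. The point $p=rx/\|x\|$ belongs to $D$, and (4) gives
$$\|y-Tp\|\le\rho+\|F(x)-F(p)\|+\|F(p)-Tp\|\le\rho+(1-r)+6r^2\le1-\Big(\frac r2-\rho\Big).$$
This bound is below $1$ and independent of $y$. By Riesz's lemma, $T(X)$ cannot be a proper subspace.

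In both cases, $T(X)=Y$.

### 4.5 Identifying the map with $T$

The map $H=T^{-1}f:S_X\to S_X$ is non-expansive. By (6), $\|Ta+f(a)\|=2$, so $\|a+H(a)\|=2$ for all $a\in S_X$. Lemma 5 shows that $f=T$ on $S_X$.

It remains to consider $p\in D$ when a map $F$ on $D$ is given. The point $q=T^{-1}F(p)$ satisfies $\|q-x\|\le\|p-x\|$ for all $x\in S_X$. If $q\neq p$, the ray $p+s(p-q)$, $s\ge0$, meets $S_X$ at a point $x$ with
$$\|q-x\|=\|p-x\|+\|p-q\|>\|p-x\|.$$
Hence $q=p$, that is, $F(p)=Tp$. □

## 5 Proof of Theorem 3

Let $f:S_X\to S_Y$ be a non-expansive surjection. Here we construct the *inverse* linear map, by averaging preimages.

### 5.1 Averaging preimages

For each $b\in S_X$, fix an extreme point $\psi_b$ of $B_{Y^*}$ with $\psi_b(f(b))=1$. Such a point exists by the Krein–Milman theorem.

For each $y\in S_Y$ and $\varepsilon>0$, fix a combination $\sum_i\lambda_iy_i$ as in property (S), and points $a_i^\pm\in S_X$ with $f(a_i^\pm)=\pm y_i$. Put
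$$x(y,\varepsilon)=\sum_i\lambda_ia_i^+\in B_X.$$
Let $E\subseteq X$ be any finite-dimensional subspace containing all the $a_i^\pm$. Let $b\in S_E$ have a unique norming functional $\varphi\in S_{E^*}$. We claim that
$$|\varphi(x(y,\varepsilon))-\psi_b(y)|\le5\varepsilon.\tag{7}$$

Consider an index $i$ for which both $\sigma=\psi_b(y_i)$ and $\tau=\psi_{-b}(y_i)$ belong to $\{-1,1\}$. Then $\|f(b)-f(a_i^{-\sigma})\|=2$, so $\|b-a_i^{-\sigma}\|=2$. A functional norming this difference also norms $b$, and therefore $\varphi(a_i^{-\sigma})=-1$. The same argument at $-b$ gives $\varphi(a_i^{-\tau})=1$. It follows that $\tau=-\sigma$, and for either value of $\sigma$ we get
$$\varphi(a_i^+)=\sigma=\psi_b(y_i).$$
The remaining indices have total weight at most $2\varepsilon$. Thus $|\varphi(x(y,\varepsilon))-\psi_b(\sum_i\lambda_iy_i)|\le4\varepsilon$, and (7) follows.

### 5.2 Constructing the inverse

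Points $b$ as above are dense in $S_E$, so the corresponding functionals $\varphi$ determine the norm of $E$. Given finitely many $z_j\in S_Y$, $c_j\in\mathbb R$ and $\varepsilon_j>0$, we can take $E$ large enough for all of them. Then (7) gives
$$\Big\|\sum_jc_j\,x(z_j,\varepsilon_j)\Big\|\le\Big\|\sum_jc_jz_j\Big\|+5\sum_j|c_j|\varepsilon_j.$$
This shows first that $Ry=\lim_{\varepsilon\to0}x(y,\varepsilon)$ exists for $y\in S_Y$. It then shows that $R$ extends to a linear operator $Y\to X$ of norm at most $1$.

Let $a\in S_X$ and $y=f(a)$, and choose $E$ to contain $a$ as well. Both $\varphi(a)$ and $\psi_b(y)$ are at least $1-\|a-b\|$. By (7),
$$\|a+x(y,\varepsilon)\|\ge2-2\|a-b\|-5\varepsilon.$$
Letting $b\to a$ and then $\varepsilon\to0$, we get $\|a+Rf(a)\|=2$.

So $Rf$ maps $S_X$ into itself and satisfies the hypotheses of Lemma 5. Hence $Rf$ is the identity. Since $f$ is onto, $R(S_Y)=S_X$. Thus $R$ is a surjective linear isometry, and $f$ is the restriction of $R^{-1}$.

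### 5.3 Checking the examples

In $\ell_1(\Gamma)$, every unit vector is a limit of convex combinations of the vectors $\pm e_\gamma$. Every extreme point of the dual ball takes the values $\pm1$ on these vectors. So property (S) holds.

In $C(K)$, the extreme points of the dual ball are the functionals $\pm\delta_k$, $k\in K$. Divide $[-1,1]$ into $n$ equal intervals. Let $g_i$ be the continuous function equal to $-1$ to the left of the $i$th interval, equal to $1$ to its right, and affine on it. Then $\frac1n\sum_ig_i(t)=t$ on $[-1,1]$, and for each $t$ at most one $i$ has $|g_i(t)|<1$. For $y\in S_{C(K)}$, the functions $y_i=g_i\circ y$ have norm one. With weights $1/n$, they verify property (S) whenever $1/n\le\varepsilon$. □

## 6 Proof of Theorem 4

Put $\theta=\varepsilon/2$. Call a map $F$ from a subset of a Banach space into that space *admissible* if it is non-expansive and
$$\|F(x)-(1-\theta)x\|\le\theta\|x\|$$
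on its domain. Such a map satisfies $\|F(x)\|\le\|x\|$ and $\|F(x)-x\|\le\varepsilon\|x\|$.

### 6.1 Adjoining preimages

Let $F:X\to X$ be admissible. We construct a Banach space $Z\supseteq X$ and an admissible extension $F':Z\to Z$ under which every $y\in X$ has a preimage of norm $\|y\|$.

Let $\Omega=B_{X^*}\times\{0,1\}$ and $Z=\ell_\infty(\Omega)$. Embed $X$ isometrically in $Z$ by $x(\varphi,j)=\varphi(x)$. For $y\in X$, define $a_y\in Z$ by
$$a_y(\varphi,0)=\varphi(y),\qquad a_y(\varphi,1)=\min\Big(\|y\|,\ \frac{\varphi(y)+\theta\|y\|}{1-\theta}\Big).$$
For both values of $j$ we have $\varphi(y)\le a_y(\varphi,j)\le\|y\|$ and $(1-\theta)a_y(\varphi,j)\le\varphi(y)+\theta\|y\|$. It follows that
$$\|a_y\|=\|y\|,\qquad\|y-(1-\theta)a_y\|\le\theta\|a_y\|.\tag{8}$$
The coordinates with $j=0$ show that
$$\|a_y-a_{y'}\|\ge\|y-y'\|.\tag{9}$$

Now fix $x\in X$. The function $\varphi\mapsto a_y(\varphi,1)-\varphi(x)$ is the minimum of two weak\*-continuous affine functions on $B_{X^*}$. By the minimax theorem, its supremum equals the supremum of some convex combination of those two functions. So for some $\lambda\in[0,1]$, with $\mu=\lambda/(1-\theta)$,
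$$\|a_y-x\|\ge(1-\lambda)\|y\|+\theta\mu\|y\|+\|\mu y-x\|.$$
The three terms on the right dominate $\|y-\lambda y\|$, $\|\lambda y-F(\mu y)\|$ and $\|F(\mu y)-F(x)\|$, respectively. Hence
$$\|a_y-x\|\ge\|y-F(x)\|.\tag{10}$$
By (8), (9) and (10), the assignment $a_y\mapsto y$ extends $F$ to a well-defined admissible map on $X\cup\{a_y:y\in X\}$.

We extend this map to $Z$ one coordinate at a time; such coordinatewise extensions also appear in [3]. For $\omega\in\Omega$, McShane's theorem [14] extends the $\omega$th coordinate to a 1-Lipschitz function $m_\omega:Z\to\mathbb R$. Let $F'(z)(\omega)$ be the median of
$$(1-\theta)z(\omega)-\theta\|z\|,\qquad m_\omega(z),\qquad(1-\theta)z(\omega)+\theta\|z\|.$$
All three expressions are 1-Lipschitz in $z$, and so is their median. Therefore $F':Z\to Z$ is admissible. It agrees with the previous map wherever that map was defined.

### 6.2 Iterating the construction

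Start with $X_0=\mathbb R$ and the admissible map $F_0(x)=(1-2\theta)x$. Define $(X_\beta,F_\beta)$ for all countable ordinals $\beta$ as follows. At successor stages, apply §6.1. At limit stages, complete the union of the earlier spaces and extend the map by continuity.

Let $X=\bigcup_{\beta<\omega_1}X_\beta$, and let $F$ be the union of the maps $F_\beta$. Every sequence in $X$ lies in a single $X_\beta$, so $X$ is complete. The map $F$ is admissible, and every point has a preimage of the same norm. Thus $F(B_X)=B_X$. On $X_0$ the map is multiplication by $1-\varepsilon$, so it is not an isometry. □

## Use of AI

This article was written by an AI language model. Its proofs have not been refereed or formally verified.

## Appendix A. Two concentric spheres

For strictly convex targets, the domain need not approach the origin at all.

**Corollary 6.** *Let $Y$ be strictly convex and $0<r<1$. Every non-expansive map $F:S_X\cup rS_X\to Y$ with $F(S_X)=S_Y$ is the restriction of a surjective linear isometry.*

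*Proof.* For $v\in S_X$ we have
$$1+\|F(rv)\|=\sup_{x\in S_X}\|F(rv)-F(x)\|\le1+r,\qquad\|F(v)-F(rv)\|\le1-r.$$
Since $\|F(v)\|=1$, strict convexity forces $F(rv)=rF(v)$. This proves the case $n=1$ of the inequality
$$\|F(x)-r^nF(v)\|\le\|x-r^nv\|\qquad(x,v\in S_X).$$
For $n\ge2$, the segment from $x$ to $r^nv$ contains a point $rz$ with $z\in S_X$. By induction,
$$\begin{aligned}\|F(x)-r^nF(v)\|&\le\|F(x)-rF(z)\|+r\|F(z)-r^{n-1}F(v)\|\\&\le\|x-rz\|+\|rz-r^nv\|=\|x-r^nv\|.\end{aligned}$$
Condition 2 of Theorem 1 therefore holds with $t_n=r^n$. The resulting linear isometry agrees with $F$ on $S_X$, and hence also on $rS_X$. □
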